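\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\qi}[1]{\langle #1\rangle}
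\newcommand{\inv}{^{\langle -1\rangle}}

\title{Hilbert series of transitive and Gallai algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin, Berenstein, Greenstein, Li, Marmor and Roichman showed that the maximal transitive and Gallai partitions of the complete graph are counted by Catalan numbers and by double factorials. They conjectured graded refinements of these results, in terms of the Hilbert series of the algebras of functions on $k$-colorings.

We prove the transitive conjecture for all $n$ and $k$. We give an explicit monomial basis of the transitive algebra, a positive formula for every coefficient in the conjectured expansion, and a generating function for the Hilbert series.

For the Gallai algebra we determine the Hilbert series of the ideal supported on maximal colorings. This yields the conjectured leading coefficient, a second-order Eulerian polynomial. The full expansion in the Gallai case remains open.
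\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Colorings and their algebras}

Write $[n]:=\{1,\dots,n\}$, and denote the edges of the complete graph $K_n$ by $(i,j)$ with $i<j$. An edge-coloring $\ve$ of $K_n$ is \emph{Gallai} if no triangle has three different colors~\cite{Gallai,GS}. It is \emph{transitive} if
\[
\ve(i,m)\in\{\ve(i,j),\ve(j,m)\}\qquad(\forall\, i<j<m).
\]
Transitive colorings parametrize families of solutions of the Yang--Baxter equation in the work of Berenstein, Greenstein and Li~\cite{BGL}.

The two notions were studied together by Adin, Berenstein, Greenstein, Li, Marmor and Roichman~\cite{ABGLMR}. In both cases at most $n-1$ colors can occur, and a coloring with $n-1$ colors is called \emph{maximal}. The number of $k$-colorings is a nonnegative integer combination of the falling factorials $k(k-1)\cdots(k-j+1)$, $1\le j\le n-1$. The main enumerative theorems of~\cite{ABGLMR} identify the leading coefficient: it is the Catalan number $C_{n-1}$ for transitive colorings, and $(2n-3)!!$ for Gallai colorings.

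These numbers have natural $q$-analogues. The \emph{transitive algebra} $\TT_{n,k}$ and the \emph{Gallai algebra} $\GG_{n,k}$ are the quotients of $\CC[x_{ij}:1\le i<j\le n]$ by the relations $x_{ij}^k=1$ together with
\[
(x_{im}-x_{ij})(x_{im}-x_{jm})=0,\quad\text{respectively}\quad
(x_{ij}-x_{im})(x_{ij}-x_{jm})(x_{im}-x_{jm})=0,
\]
for all $i<j<m$. They are the algebras of functions on the corresponding colorings by $k$-th roots of unity, and they are filtered by degree. For a filtered space $B$ let $\Hilb(B):=\sum_d(\dim B_{\le d}-\dim B_{\le d-1})q^d$. Put
\[
\qi{k}:=1+q+\dots+q^{k-1},\qquad [k]_j:=\qi{k}\qi{k-1}\cdots\qi{k-j+1},
\]
with $[k]_0=1$ and $[k]_j=0$ for $j>k$. The \emph{second-order Eulerian numbers}, which count Stirling permutations by descents~\cite{GeSt}, are given by $E(1,j)=\delta_{j,0}$ and
\begin{equation}\label{eq:euler}
E(N,j)=(j+1)E(N-1,j)+(2N-1-j)E(N-1,j-1).
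\end{equation}

\begin{conjecture}[{\cite[Conjectures 5.15 and 5.17]{ABGLMR}}]\label{conj}
Let $n>1$.
\begin{itemize}
\item[(a)] There are $P_{n,j}\in\ZZ_{\ge0}[q]$ with $\Hilb(\TT_{n,k})=\sum_{j=1}^{n-1}P_{n,j}[k]_j$ for all $k\ge1$, and $P_{n,n-1}=q^{\binom{n-1}2}C_{n-1}$.
\item[(b)] There are $Q_{n,j}\in\ZZ_{\ge0}[q]$ with $\Hilb(\GG_{n,k})=\sum_{j=1}^{n-1}Q_{n,j}[k]_j$ for all $k\ge1$.
\item[(c)] The leading coefficient $Q_{n,n-1}$ is equal to
\[
R_n:=q^{\binom n2-1}\sum_{j\ge0}E(n-1,j)\,q^{-j}.
\]
\end{itemize}
\end{conjecture}

In~\cite{ABGLMR}, part (a) was checked for $n\le8$ and part (b) for $n\le5$. We prove (a) in full. We also prove the formula in (c), in a form which does not presuppose (b). We do not prove (b).

\subsection{The transitive algebra}

Order the edges by
\begin{equation}\label{eq:order}
(i,j)\prec(i',j')\iff i<i',\ \text{ or }\ i=i'\text{ and }j>j'.
\end{equation}
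The smallest edge is the \emph{outer edge} $(1,n)$. A graph $S$ on $[n]$, viewed as a set of edges, is \emph{admissible} if it contains no \emph{broken circuit}, that is, no cycle with its smallest edge removed. There are $n!$ admissible graphs. In Definition~\ref{def:free} we single out certain edges of $S$ as \emph{free}, by a rule which does not involve $k$. Let $\varphi(S)$ be their number.

\begin{theorem}[Theorem~\ref{thm:basis} below]\label{intro:basis}
Consider the monomials whose support is an admissible graph, in which each free edge has exponent at most $k-1$ and each other edge of the support has exponent $1$. They form a basis of $\TT_{n,k}$ which is compatible with the filtration. In particular,
\[
\Hilb(\TT_{n,k})=\sum_{S\ \mathrm{admissible}}q^{|S|}\qi{k-1}^{\varphi(S)}.
\]
\end{theorem}

Let $\St(p,j)\in\ZZ_{\ge0}[q]$ be the $q$-Stirling numbers, defined by $\St(0,j)=\delta_{j,0}$ and
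\[
\St(p+1,j)=\qi{j}\St(p,j)+q^{j-1}\St(p,j-1).
\]

\begin{theorem}[Theorem~\ref{thm:positive} below]\label{intro:positive}
Conjecture~\ref{conj}(a) holds for every $n>1$, with
\[
P_{n,j}=\sum_{\substack{S\ \mathrm{admissible}\\ (1,n)\notin S}}q^{|S|}\,\St(\varphi(S),j-1).
\]
\end{theorem}

At $q=1$ this counts the transitive partitions with any given number $j$ of blocks; the Catalan theorem of~\cite{ABGLMR} is the case $j=n-1$. All the Hilbert series can also be computed at once. Let $H_k(z):=\sum_{n\ge1}\Hilb(\TT_{n,k})z^n$, and let $H_k\inv$ be its compositional inverse.

\begin{theorem}[Theorem~\ref{thm:gf} below]\label{intro:gf}
We have $H_2(z)=\sum_{n\ge1}z^n\prod_{i=1}^{n-1}(1+iq)$ and, for every $k\ge1$,
\[
H_k\inv(w)=w+\qi{k}\bigl(\qi{k-1}-1\bigr)\frac{w^2}{1+w}+\frac{\qi{k}\qi{k-1}}{1+q}\bigl(H_2\inv(w)-w\bigr).
\]
\end{theorem}

Two special cases have a history. For $k=2$ the algebra is the Varchenko--Gelfand ring of the braid arrangement~\cite{VG}, and its broken circuit basis is classical; see also~\cite[Section~5.4]{ABGLMR}. Forgetting the filtration, a transitive coloring is a decomposition of the positive roots of type $A$ into inversion sets. The structure of such decompositions was determined by Katth\"an~\cite{Katthan} and by Dewji et al.~\cite{DDMRWW}, using the substitution decomposition of permutations~\cite{AA}. We use this structure to count colorings.

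The main step here is a parallel decomposition of monomials. Admissible trees are the chord diagrams with which Salvatore and Tauraso~\cite{ST} proved that the Lie operad is free as a non-symmetric operad. Our Lemma~\ref{lem:decomp} is a unique factorization of the same kind, adapted to disconnected graphs.

\subsection{The Gallai algebra}

Let $\II_{n,k}\subseteq\GG_{n,k}$ be the ideal of functions which vanish on all non-maximal colorings, with the induced filtration.

\begin{theorem}[Theorem~\ref{thm:ideal} and Corollary~\ref{cor:leading} below]\label{intro:gallai}
For all $n>1$ and $k\ge1$,
\[
\Hilb(\II_{n,k})=R_n\cdot[k]_{n-1}.
\]
Moreover, for each fixed $n$, the polynomial $\Hilb(\GG_{n,k})-R_n[k]_{n-1}$ has degree at most $(n-2)k+O(1)$. Consequently, Conjecture~\ref{conj}(c) holds for every $n$ for which the expansion in \textup{(b)} exists.
\end{theorem}

Since $R_n(1)=(2n-3)!!$, this is a graded version of the double factorial theorem of~\cite{ABGLMR}.

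\medskip

Section~\ref{sec:prelim} collects some facts about functions on finite sets of points. Section~\ref{sec:trans} contains the proofs of Theorems~\ref{intro:basis}, \ref{intro:positive} and~\ref{intro:gf}, and Section~\ref{sec:gallai} contains the proof of Theorem~\ref{intro:gallai}. In Section~\ref{sec:final} we propose an explicit formula for the remaining Gallai case.

\section{Standard monomials and measures}\label{sec:prelim}

Throughout, the set of colors $C$ is an arbitrary set of $k$ complex numbers, and $\chi(y):=\prod_{c\in C}(y-c)$. We regard a coloring $\ve$ as the point with coordinates $x_e=\ve(e)$. We use $\TT_{n,k}$ and $\GG_{n,k}$ for the algebras of functions on transitive and Gallai $C$-colorings. Thus all the results hold for every choice of $C$, not only for roots of unity.

Let $X$ be a finite set of points in an affine space whose coordinates are linearly ordered. A \emph{measure} on $X$ is a functional $\lambda(f)=\sum_{\ve\in X}w(\ve)f(\ve)$, and $w(\ve)$ is its \emph{weight} at $\ve$. We say that $\lambda$ has \emph{order} $d$ if it annihilates all polynomials of degree less than $d$.

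We compare monomials in the graded lexicographic order $\prec$. A monomial is \emph{standard} for $X$ if, as a function on $X$, it is not a linear combination of smaller monomials. The standard monomials of degree at most $d$ form a basis of the space of functions of degree at most $d$. In particular there are $|X|$ standard monomials, and their degrees give the Hilbert series.

By duality, a monomial $m$ is standard if and only if it has a \emph{witness}: a measure $\lambda$ with $\lambda(m)\ne0$ and $\lambda(m')=0$ for all $m'\prec m$.

\begin{lemma}\label{lem:inj}
Let $j\le k$, and let $X\subseteq C^j$ be the set of tuples with distinct entries, with coordinates $y_1\prec\dots\prec y_j$. The standard monomials are $\prod_i y_i^{\alpha_i}$ with $0\le\alpha_i\le k-i$. Their degree generating function is $[k]_j$.
\end{lemma}

\begin{proof}
The divided difference $\chi[y_1,\dots,y_i]$ is a polynomial which vanishes on $X$, and its largest monomial is $y_i^{k-i+1}$. Hence every standard monomial is on the list, and the list has $|X|$ members.
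\end{proof}

Let $B_1,\dots,B_r$ be a partition of $[n]$. Let $\ve_0$ be a coloring of $K_r$, and let $\ve_i$ be a coloring of the complete graph on $B_i$. The \emph{substitution} $\ve_0[\ve_1,\dots,\ve_r]$ agrees with $\ve_i$ on $B_i$, and gives the color $\ve_0(i,j)$ to all the edges between $B_i$ and $B_j$. Substitution preserves the Gallai property. It preserves transitivity when $B_1,\dots,B_r$ are consecutive intervals.

Measures $\lambda_0,\dots,\lambda_r$ on the pieces, with weights $w_0,\dots,w_r$, define a \emph{product measure}, whose weight at $\ve_0[\ve_1,\dots,\ve_r]$ is $\prod_i w_i(\ve_i)$. Given a monomial $m$, let $m_i$ be its part inside $B_i$. Let $m_0$ be obtained from the remaining part by replacing each variable between $B_i$ and $B_j$ with $x_{ij}$. The product measure then satisfies
\begin{equation}\label{eq:product}
\lambda(m)=\prod_{i=0}^r\lambda_i(m_i).
\end{equation}
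In particular, if each $\lambda_i$ has order $d_i$, then $\lambda$ has order $\sum_i d_i$.

\section{A basis for the transitive algebra}\label{sec:trans}

In this section the variables $x_e$ are ordered by~\eqref{eq:order}, and ``standard'' refers to the set of transitive $C$-colorings. We write $x_S:=\prod_{e\in S}x_e$. Graphs on any finite set of integers are identified with graphs on $[n]$ by the increasing bijection. We shall exhibit a family of standard monomials and then show, by counting, that there are no others.

\subsection{Decomposition of graphs}

Admissible graphs are forests, and their induced subgraphs are admissible. No broken circuit contains the outer edge, so adding or removing that edge preserves admissibility. By Whitney's theorem~\cite{Whitney}, applied to the chromatic polynomial of $K_n$,
\begin{equation}\label{eq:whitney}
\sum_{S\ \mathrm{admissible}}q^{|S|}=\prod_{i=1}^{n-1}(1+iq).
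\end{equation}
A graph is \emph{alternating} if it contains no pair of edges $(i,j),(j,m)$. Such a pair is a broken circuit, so admissible graphs are alternating.

Let $S$ be alternating. An edge \emph{crosses} an interval $I=[a,b]$ if exactly one of its ends lies in $I$. We call $I$ a \emph{module} if either all the edges of $S$ crossing $I$ have the form $(a,j)$ with $j>b$, or they all have the form $(i,b)$ with $i<a$. Singletons and $[n]$ are modules. Two intervals \emph{overlap} if they intersect and neither contains the other.

\begin{lemma}\label{lem:overlap}
If the modules $I$ and $J$ overlap, then no edge crosses $I\cap J$, and $I\cap J$, $I\setminus J$ and $J\setminus I$ are modules.
\end{lemma}

\begin{proof}
Write $I=[a,b]$ and $J=[c,d]$ with $a<c\le b<d$. An edge entering $[c,b]$ from the left crosses $J$, so it must end at $d$, which is impossible. Similarly, an edge leaving $[c,b]$ to the right would have to start at $a$. This proves the claims about $I\cap J$. It follows that an edge crossing $I\setminus J$ also crosses $I$, and does not contain $b$. Hence it has the form $(a,j)$ with $j>b$. The argument for $J\setminus I$ is symmetric.
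\end{proof}

Consequently each $e\in S$ has a smallest module $\cl(e)$ containing both of its ends. We call the modules $\cl(e)$ the \emph{cells} of $S$. Observe that \emph{a cell overlaps no module}. Indeed, if $I=\cl(e)$ overlapped a module $J$, then $e$ would lie in one of the smaller modules $I\cap J$ and $I\setminus J$.

\begin{definition}\label{def:free}
Let $S$ be an alternating graph on $[n]$.
\begin{itemize}
\item[(a)] An edge $e\in S$ is \emph{free} if either it joins the two ends of $\cl(e)$, or it is the smallest among the edges $f\in S$ which have $\cl(f)=\cl(e)$ and do not join the two ends of $\cl(e)$.
\item[(b)] $S$ is \emph{closed} if $n=1$ or $[n]$ is a cell.
\item[(c)] $S$ is \emph{tight} if it is nonempty and $\cl(e)=[n]$ for all $e\in S$.
\item[(d)] $\MM_k(S)$ is the set of monomials with support $S$ in which the free edges have exponents in $[k-1]$ and the other edges of $S$ have exponent $1$.
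\end{itemize}
\end{definition}

The degree generating function of $\MM_k(S)$ is $q^{|S|}\qi{k-1}^{\varphi(S)}$.

The outer edge $o=(1,n)$ has $\cl(o)=[n]$. Adding it to $S$ does not change the modules, since it starts at the left end of any proper interval containing $1$ and ends at the right end of any proper interval containing $n$. Hence, if $o\notin S$,
\begin{equation}\label{eq:outer}
\varphi(S\cup\{o\})=\varphi(S)+1,
\end{equation}
and a nonempty such $S$ is tight if and only if $S\cup\{o\}$ is.

Let $B_1,\dots,B_r$ be consecutive intervals partitioning $[n]$, and put
\[
\iota(i,j):=(\min B_i,\max B_j)\qquad(i<j).
\]
The map $\iota$ preserves the order~\eqref{eq:order}, and $\iota(i,j)$ is the smallest edge between $B_i$ and $B_j$. For alternating graphs $S_0$ on $[r]$ and $S_i$ on $B_i$, define the \emph{substitution}
\[
S_0[S_1,\dots,S_r]:=\iota(S_0)\cup S_1\cup\dots\cup S_r .
\]
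This graph is alternating, and each $B_i$ is one of its modules.

\begin{lemma}\label{lem:decomp}
\begin{itemize}
\item[(a)] Every alternating graph is uniquely a substitution of $r\ge1$ closed graphs into an edgeless graph. It is closed if and only if $r=1$.
\item[(b)] Every closed graph with $n\ge2$ is uniquely a substitution of closed graphs into a tight graph, and every such substitution is closed.
\item[(c)] In both cases, the free edges of $S_0[S_1,\dots,S_r]$ are those of $S_1,\dots,S_r$ together with the images under $\iota$ of those of $S_0$. If $S_0[S_1,\dots,S_r]$ is admissible, then so are $S_0,\dots,S_r$.
\end{itemize}
\end{lemma}

\begin{proof}
For any substitution $S=S_0[S_1,\dots,S_r]$ we have the following two facts.
\begin{itemize}
\item[(i)] A subinterval of $B_i$ is a module of $S$ if and only if it is a module of $S_i$.
\item[(ii)] A union $B_p\cup\dots\cup B_s$ is a module of $S$ if and only if $[p,s]$ is a module of $S_0$.
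\end{itemize}
Fact (ii) is immediate from the definition of $\iota$. For (i), consider a proper subinterval of $B_i$. If it contains $\min B_i$, then all its crossing edges go to the right, and those in $\iota(S_0)$ start at its left end. The case of $\max B_i$ is symmetric. Otherwise no edge of $\iota(S_0)$ crosses it.

Suppose that $S_1,\dots,S_r$ are closed. By (i), the edges of $S_i$ have the same cells in $S$ as in $S_i$, and each $B_i$ is a singleton or a cell of $S$. So no module overlaps any $B_i$, and a module containing an edge $\iota(e)$ is a union of blocks. By (ii), $\cl(\iota(e))$ is the union of the blocks indexed by $\cl(e)$.

It follows that the blocks with more than one element are the maximal cells of $S$ if $S_0$ is edgeless, and the maximal proper cells if $S_0$ is tight. In the latter case $S$ is closed. This gives uniqueness in (a) and (b), the assertions there about closedness, and the description of the free edges.

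For existence, take as blocks the maximal cells in case (a), and the maximal proper cells in case (b), together with the singletons not covered by them. These are disjoint modules. Hence an edge between $B_i$ and $B_j$ must be $\iota(i,j)$, and $S=S_0[S_1,\dots,S_r]$ with $S_0$ alternating. By (i), the graphs $S_1,\dots,S_r$ are closed. In case (a) there are no edges between blocks. In case (b) these edges are exactly those with cell $[n]$, so $S_0$ is tight.

Finally, choose in each block the vertex which lies on all its crossing edges, or any vertex if there are none. The subgraph induced on the chosen vertices is a copy of $S_0$. Thus all of $S_0,\dots,S_r$ are induced subgraphs of $S$, which completes (c).
\end{proof}

\subsection{Construction of standard monomials}

We extend $\iota$ multiplicatively to monomials.

\begin{lemma}\label{lem:subst}
If $m_0$ is standard on $[r]$ and each $m_i$ is standard on $B_i$, then $m:=\iota(m_0)m_1\cdots m_r$ is standard on $[n]$.
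\end{lemma}

\begin{proof}
Let $\lambda$ be the product of witnesses for $m_0,\dots,m_r$. By~\eqref{eq:product}, $\lambda(m)\ne0$. If $\lambda(m')\ne0$ for a monomial $m'$, then $m'_i\succeq m_i$ for all $i\ge0$. Since $\iota(i,j)$ is the smallest edge between its two blocks and $\iota$ preserves order,
\[
m'\succeq\iota(m'_0)m'_1\cdots m'_r\succeq m .\qedhere
\]
\end{proof}

The next lemma needs only colorings with at most two colors.

\begin{lemma}\label{lem:two}
Let $r\ge2$, $o=(1,r)$ and $0\le\alpha\le k-1$.
\begin{itemize}
\item[(a)] The monomial $x_o^\alpha$ is standard on $[r]$.
\item[(b)] Let $S$ be a nonempty admissible graph on $[r]$ with $o\notin S$, and let $e_0$ be its smallest edge. Then $x_o^\alpha x_{e_0}^\beta x_S$ is standard for $0\le\beta\le k-2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All smaller monomials have lower degree, and $x_o^\alpha$ is independent of them already on the $k$ monochromatic colorings.

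(b) For $e\in S$, let $V_e$ be the component containing $e$ in the subgraph $\{f\in S:f\succeq e\}$. Then $e$ is the smallest edge of $K_r$ with both ends in $V_e$, since a smaller one would be completed to a cycle by a broken circuit in $S$. Removing $e$ splits $V_e$ into two components $A_e\ni\min V_e$ and $A'_e\ni\max V_e$. Each of them is a singleton or a set $V_f$. Let $W_e$ be the set of edges of $K_r$ between $A_e$ and $A'_e$. The sets $W_e$ partition the edges of $K_r$ which lie within components of $S$, and $e=\min W_e$.

For $u\in\{0,1\}^S$, define a linear order on $[r]$ as follows. List the components of $S$ in increasing order of their minima. Within each $V_e$, put $A_e$ before $A'_e$ if $u_e=0$, and after it if $u_e=1$. Given distinct $a,b\in C$, let $\ve_u$ color $(i,j)$ by $a$ if $i$ precedes $j$, and by $b$ otherwise. This coloring is transitive.

The color of an edge in $W_e$ depends only on $u_e$, and changes when $u_e$ does. The edge $e$ itself has color $a$ when $u_e=0$. The colors of edges between components do not depend on $u$.

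Moreover, \emph{every edge $(i,j)\prec e_0$ has color $a$}. Indeed, such an edge lies in no $W_e$, so it joins two components. The vertex $i$ is at most the smallest non-isolated vertex of $S$. Hence $i$ is the minimum of its component, and the component of $j$ has a larger minimum. In particular, $o$ has color $a$.

For a polynomial $p$ put
\[
\Lambda(p)(a,b):=(b-a)^{-|S|}\sum_{u\in\{0,1\}^S}(-1)^{|S|-\sum_e u_e}\,p(\ve_u).
\]
When $p$ is a monomial $m$ the sum factors. The edges between components contribute a monomial in $a$ and $b$, and each $W_e$ contributes a difference $a^sb^t-a^tb^s$. Thus $\Lambda(m)$ is a homogeneous polynomial of degree $\deg m-|S|$, and it is zero unless $m$ contains a variable from every $W_e$. We claim that
\begin{equation}\label{eq:dominate}
a^ib^j\text{ occurs in }\Lambda(m)\ \Longrightarrow\ m\succeq x_o^ix_{e_0}^jx_S .
\end{equation}
To see this, write $m=m'm''m'''$, where $m'$ is a product of one variable from each $W_e$, the variables of $m''$ are smaller than $x_{e_0}$, and those of $m'''$ are at least $x_{e_0}$. Then $i+j=\deg m''+\deg m'''$. Since $m''$ contributes only a power of $a$, we have $j\le\deg m'''$. Therefore $m''m'''\succeq x_o^ix_{e_0}^j$. Also $m'\succeq x_S$, which proves~\eqref{eq:dominate}.

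By Lemma~\ref{lem:inj}, the monomial $a^\alpha b^\beta$ has a witness $\mu$ on the pairs of distinct colors, for the order $a\prec b$. Then $\lambda:=\mu\circ\Lambda$ is a measure on transitive colorings. By~\eqref{eq:dominate}, it annihilates all monomials smaller than $x_o^\alpha x_{e_0}^\beta x_S$. Finally,
\[
\Lambda(x_o^\alpha x_{e_0}^\beta x_S)=a^\alpha\,\frac{b^{\beta+1}-a^{\beta+1}}{b-a}
\]
is $a^\alpha b^\beta$ plus smaller monomials. So $\lambda$ is a witness.
\end{proof}

\begin{proposition}\label{prop:standard}
If $S$ is admissible, then every monomial in $\MM_k(S)$ is standard. Furthermore, a substitution of closed admissible graphs into an edgeless or tight admissible graph is admissible.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the smallest class of graphs which contains the one-vertex graph and all substitutions of closed members of $\mathcal D$ into edgeless or tight admissible graphs. By Lemma~\ref{lem:decomp} and induction, $\mathcal D$ contains all admissible graphs.

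If $S_0$ is edgeless, or tight and admissible, then the monomials of $\MM_k(S_0)$ are standard by Lemma~\ref{lem:two}. Lemmas~\ref{lem:decomp}(c) and~\ref{lem:subst} now show, by induction, that the monomials of $\MM_k(S)$ are standard for all $S\in\mathcal D$.

For $k=2$ we have $\MM_2(S)=\{x_S\}$. There are $n!$ transitive $2$-colorings, since their color classes are the inversion sets of permutations and their complements. Hence $\mathcal D$ has at most $n!$ members on $[n]$. By~\eqref{eq:whitney}, it consists of the admissible graphs only.
\end{proof}

\subsection{Counting}

Let $\widetilde H_k(z)$ be the sum of $q^{|S|}\qi{k-1}^{\varphi(S)}z^n$ over all $n\ge1$ and all admissible graphs $S$ on $[n]$. Let $Y$ be the same sum over closed admissible graphs. Let $A(z)$ be the sum of $q^{|S|}z^n$ over tight admissible graphs without the outer edge. The series $A$ does not depend on $k$.

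A tight admissible graph is either the outer edge alone, or a graph counted by $A$ with the outer edge optionally added. Graphs counted by $A$ have exactly one free edge, and $1+q\qi{k-1}=\qi{k}$. Thus Lemma~\ref{lem:decomp} and Proposition~\ref{prop:standard} give
\[
\widetilde H_k=\frac{Y}{1-Y},\qquad Y=z+q\qi{k-1}\frac{Y^2}{1-Y}+\qi{k}\qi{k-1}A(Y).
\]
Substituting $Y=\widetilde H_k/(1+\widetilde H_k)$, we obtain
\begin{equation}\label{eq:monomials}
\widetilde H_k\inv(w)=w-\qi{k}\frac{w^2}{1+w}-\qi{k}\qi{k-1}\,A\Bigl(\frac{w}{1+w}\Bigr).
\end{equation}

The colorings satisfy an equation of the same shape. This follows from the structure theory in~\cite{DDMRWW,Katthan}, but we include a short proof. We use Gallai's theorem~\cite{Gallai,GS}: for any Gallai coloring of $K_n$, $n\ge2$, the vertices can be partitioned into at least two parts so that at most two colors appear on the edges between parts.

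\begin{lemma}\label{lem:count}
Let $F_k(z):=\sum_{n\ge1}\dim\TT_{n,k}\,z^n$. There is a series $U$, independent of $k$, such that
\[
F_k\inv(w)=w-k\,\frac{w^2}{1+w}-\binom k2U(w).
\]
\end{lemma}

\begin{proof}
Call an interval $I$ \emph{uniform} for a transitive coloring $\ve$ if each vertex outside $I$ is joined to $I$ in a single color. Call $\ve$ \emph{simple} if $n\ge3$ and its only uniform intervals are the singletons and $[n]$. Say that $\ve$ \emph{splits in color $c$} if, for some $1\le j<n$, all the edges between $[1,j]$ and $[j+1,n]$ have color $c$. Necessarily $c=\ve(1,n)$.

Let $G$ be the generating function of the colorings which split in a given color $c$. Cutting at all possible $j$ expresses any coloring uniquely as a nonempty sequence of colorings which do not split in color $c$. Hence $F_k=(F_k-G)/(1-F_k+G)$, that is, $G=F_k^2/(1+F_k)$.

The union of two overlapping uniform intervals is uniform, and if this union is $[n]$ then $\ve$ splits. So if $n\ge2$ and $\ve$ does not split, its maximal proper uniform intervals partition $[n]$, and $\ve$ is a substitution into a simple coloring.

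Conversely, consider a substitution into a simple coloring $\ve_0$ of $K_r$, and a uniform interval $I$ which meets two blocks. The blocks meeting $I$ form a uniform interval of $\ve_0$, so $I$ meets all of them. If $1\notin I$, then $[2,r]$ is uniform for $\ve_0$, a contradiction. Likewise $n\in I$, so $I=[n]$. Thus the blocks are the maximal proper uniform intervals and, since $r\ge3$, the substitution does not split.

A simple coloring uses exactly two colors. It clearly cannot use only one. If it uses three or more, then by Gallai's theorem some color $c$ has a connected component $I$ with $1<|I|<n$. If $\ve(i,m)=c$ and $i<j<m$, then $j$ is joined to $i$ or to $m$ in color $c$. Hence $I$ is an interval. A vertex outside $I$ is joined in the same color to both ends of any $c$-colored edge in $I$. Hence $I$ is uniform, a contradiction.

Let $U$ be the generating function of the simple colorings with two prescribed colors. We have shown that $F_k=z+kF_k^2/(1+F_k)+\binom k2U(F_k)$.
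\end{proof}

\begin{theorem}\label{thm:basis}
The standard monomials of $\TT_{n,k}$ are exactly the members of the sets $\MM_k(S)$, where $S$ ranges over the admissible graphs on $[n]$.
\end{theorem}

\begin{proof}
These monomials are standard by Proposition~\ref{prop:standard}. It therefore suffices to show that $\widetilde H_k=F_k$ at $q=1$. For $k=2$ both sides are equal to $\sum_n n!\,z^n$. Comparing~\eqref{eq:monomials} with Lemma~\ref{lem:count} for $k=2$ gives $U(w)=2A(w/(1+w))$ at $q=1$. Neither side of this identity depends on $k$. Hence the two inverse series agree at $q=1$ for every $k$.
\end{proof}

\begin{theorem}\label{thm:gf}
The formulas of Theorem~\ref{intro:gf} hold.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:basis}, $H_k=\widetilde H_k$. The formula for $H_2$ is~\eqref{eq:whitney}. Eliminating $A$ between~\eqref{eq:monomials} and its special case $k=2$ gives the formula for $H_k\inv$.
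\end{proof}

\subsection{Positivity}

\begin{theorem}\label{thm:positive}
For $n>1$ and $k\ge1$ we have $\Hilb(\TT_{n,k})=\sum_{j=1}^{n-1}P_{n,j}[k]_j$, with $P_{n,j}\in\ZZ_{\ge0}[q]$ as in Theorem~\ref{intro:positive}. Moreover, $P_{n,n-1}=q^{\binom{n-1}2}C_{n-1}$.
\end{theorem}

\begin{proof}
Let $o=(1,n)$. Pairing $S$ with $S\cup\{o\}$ and using~\eqref{eq:outer}, we get
\[
\Hilb(\TT_{n,k})=\qi{k}\sum_{\substack{S\ \mathrm{admissible}\\ o\notin S}}q^{|S|}\qi{k-1}^{\varphi(S)}.
\]
For all $m,j\ge0$ we have $\qi{m}[m]_j=\qi{j}[m]_j+q^j[m]_{j+1}$. By induction, $\qi{m}^p=\sum_{j=0}^p\St(p,j)[m]_j$. Since $\qi{k}[k-1]_{j-1}=[k]_j$, the expansion follows. The graph $S\cup\{o\}$ is a forest, so $\varphi(S)\le|S|\le n-2$, and only $j\le n-1$ can occur.

The graphs contributing to $P_{n,n-1}$ are those for which $S\cup\{o\}$ has $n-1$ edges, all of them free. Decompose $S\cup\{o\}$ recursively by Lemma~\ref{lem:decomp}(b). A tight graph cannot have exactly one non-outer edge, because that edge would span a proper module. A tight graph with two or more non-outer edges has an edge which is not free. Hence each tight piece consists of its outer edge alone.

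The graphs in question therefore correspond to plane trees with $n$ leaves and $n-1$ internal nodes, each node having at least two children. These are the $C_{n-1}$ plane binary trees. Each contributes $q^{n-2}\St(n-2,n-2)=q^{n-2+\binom{n-2}2}=q^{\binom{n-1}2}$.
\end{proof}

\begin{example}
For $n=4$, the admissible graphs without the edge $14$ are the empty graph, five single edges, and
\[
\{12,13\},\ \{13,23\},\ \{23,24\},\ \{24,34\},\ \{12,34\},\ \{13,24\}.
\]
The only edge which is not free is $24$ in the last graph. Therefore
\[
\Hilb(\TT_{4,k})=\qi{k}\bigl(1+(5q+q^2)\qi{k-1}+5q^2\qi{k-1}^2\bigr)=[k]_1+(5q+6q^2)[k]_2+5q^3[k]_3 .
\]
\end{example}

\section{The maximal part of the Gallai algebra}\label{sec:gallai}

In this section edges are unordered, so $x_{ij}=x_{ji}$. We assume that $k\ge n-1\ge1$, since otherwise $\II_{n,k}=0$ and $[k]_{n-1}=0$. We bound the filtration of $\II_{n,k}$ from one side by a basis of polynomials, and from the other side by a basis of measures.

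\subsection{Binary trees}

A \emph{tree} will mean a rooted binary tree whose leaves are labeled bijectively by $[n]$. We identify each node with its set of leaves. Given a tree $T$ and an injective assignment $c$ of colors to its internal nodes, color each edge of $K_n$ by the color of the lowest common ancestor of its ends. The colorings $(T,c)$ obtained in this way are exactly the maximal Gallai colorings, and each arises once~\cite[Section~4.3]{ABGLMR}.

The \emph{first child} of an internal node is the one containing its minimum. The \emph{label} of the node is the minimum of its second child. For each $2\le m\le n$ there is exactly one node $v_m$ with label $m$, namely the lowest node containing $m$ and a smaller number. Let $L_m=L_m(T)$ be its first child.

Build $T$ by inserting the leaves in increasing order. Then $m$ is inserted as the sibling of $L_m\cap[m-1]$. Hence these sets determine $T$.

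An \emph{ascent} is an internal node whose label is smaller than that of its parent. An ascent is always a first child. Let $\asc(T)$ be the number of ascents. This is the familiar count of non-Lyndon nodes; see~\cite{GDL} for its relation to Stirling permutations.

\begin{lemma}\label{lem:euler}
We have $q^{\binom{n-1}2}\sum_Tq^{\asc(T)}=R_n$.
\end{lemma}

\begin{proof}
Since $\binom n2-1=\binom{n-1}2+n-2$, we must show that $E(n-1,j)$ trees have $n-2-j$ ascents. This is clear for $n=2$. A tree on $[n-1]$ with $n-3-j$ ascents has $2n-3$ nodes, of which $j+1$ are internal nodes that are not ascents. Inserting $n$ as the sibling of one of these increases the number of ascents by one. The other $2n-4-j$ insertions leave it unchanged. This gives the recurrence~\eqref{eq:euler}.
\end{proof}

\subsection{A basis of polynomials}

Draw each first child on the left, and let $\pi(T)$ be the resulting sequence of leaves. It is the lexicographically first ordering of $[n]$ in which all the nodes of $T$ are intervals.

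For $m\ge2$, let $m^-$ be the predecessor of $m$ in $\pi(T)$. Then $v_m$ is the lowest common ancestor of $m^-$ and $m$. The set $L_m$ is an interval of $\pi(T)$ which ends at $m^-$ and starts at $p_m:=\min L_m<m$. Put $y_m:=x_{m^-m}$, so that the value of $y_m$ at $(T,c)$ is the color of $v_m$. Define
\[
f_T:=\prod_{2\le m'<m\le n}(y_m-y_{m'})\prod_{m:\ L_m\text{ is an ascent}}(x_{p_mm}-x_{p_mm^-}).
\]
This polynomial has degree $\binom{n-1}2+\asc(T)$. It is nonzero at every coloring $(T,c)$, and it vanishes at every non-maximal coloring.

\begin{lemma}\label{lem:triangular}
If $f_T$ is nonzero at $(T',c')$, then either $\pi(T')$ lexicographically precedes $\pi(T)$, or $\pi(T')=\pi(T)$ and $L_m(T')\supseteq L_m(T)$ for all $m$.
\end{lemma}

\begin{proof}
All $n-1$ colors appear on the path $\pi(T)$. A node of $T'$ with $s$ leaves contains $s-1$ internal nodes, whose colors appear only on edges inside it. It therefore contains $s-1$ edges of the path, and is an interval of $\pi(T)$. Hence $\pi(T')$ precedes or equals $\pi(T)$.

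Suppose that they are equal. We prove the inclusion by induction on $|L_m(T)|$. Both sets are intervals ending at $m^-$, so there is nothing to prove if $L_m(T)$ is a leaf.

Suppose that $L_m(T)$ is an ascent. In $T'$, the lowest common ancestor of $p_m$ and $m$ is the larger of two nodes: that of $p_m$ and $m^-$, and that of $m^-$ and $m$. Since $x_{p_mm}\ne x_{p_mm^-}$ at $(T',c')$, it is not the former. It is therefore $v_m(T')$, and $p_m\in L_m(T')$.

In the remaining case $L_m(T)=v_\ell(T)$ with $\ell>m$. The second child of $v_\ell(T)$ runs from $\ell$ to $m^-$, and all its elements exceed $m$. Since $L_m(T')$ starts with a number smaller than $m$, it contains this second child and also $\ell^-$. Hence it contains $v_\ell(T')$, which contains $L_\ell(T)$ by induction.
\end{proof}

Let $\mathcal A$ be the set of vectors $\alpha=(\alpha_2,\dots,\alpha_n)$ with $0\le\alpha_m\le k-m+1$. Write $y^\alpha:=\prod_my_m^{\alpha_m}$ and $|\alpha|:=\sum_m\alpha_m$. By Lemma~\ref{lem:inj}, for each fixed $T$ the monomials $y^\alpha$ form a basis of the functions on the colorings $(T,c)$, and $\sum_{\alpha\in\mathcal A}q^{|\alpha|}=[k]_{n-1}$.

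\begin{corollary}\label{cor:polybasis}
The polynomials $f_Ty^\alpha$, where $T$ is a tree and $\alpha\in\mathcal A$, form a basis of $\II_{n,k}$.
\end{corollary}

\begin{proof}
Order the trees lexicographically by $\pi(T)$, and then by decreasing $\sum_m|L_m|$, breaking ties arbitrarily. By Lemma~\ref{lem:triangular}, $f_T$ vanishes on the colorings of all later trees. So the matrix of values on maximal colorings is block triangular, with invertible diagonal blocks.
\end{proof}

\subsection{A basis of measures}

We use the following standard facts on equivariant cohomology; see, e.g.,~\cite{AF}. Let $V$ be a vector space with basis $\{b_c\}_{c\in C}$, and let $E$ be a finite set. The diagonal torus of $V$ acts on $\PP(V)^E$, and its fixed points are the maps $\ve:E\to C$.

The equivariant cohomology of $\PP(V)^E$ is generated by classes $t_c$ and $x_e$, which we give degree one. Restriction to $\ve$ sends $x_e$ to $t_{\ve(e)}$. An invariant subvariety $Z$ has a class $[Z]$, homogeneous of degree $\operatorname{codim}Z$. This class restricts to zero at fixed points outside $Z$. At a fixed point where $Z$ is smooth, it restricts to the product of the normal weights, each of the form $t_c-t_{c'}$ with $c\ne c'$.

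The variety in the next proof is, for $k=2$, the slope variety of Martin~\cite{Martin}.

\begin{lemma}\label{lem:comb}
Let $1\le r\le k$. There is a measure of order $rk-1$ on the Gallai colorings of the complete graph on $\{0,\dots,r\}$ which has nonzero weight at every coloring of the form
\begin{equation}\label{eq:comb}
\ve(h,i)=c_i\quad(h<i),\qquad c_1,\dots,c_r\text{ distinct}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the edge set. Let $Z\subseteq\PP(V)^E$ be the closure of the set of tuples of directions $([w_i-w_h])_{h<i}$, where $w_0,\dots,w_r\in V$ are distinct. This variety is irreducible and invariant under the torus. A general configuration is determined by its directions up to translation and scaling, so $\dim Z=rk-1$. At every point of $Z$, the three directions in each triangle span a space of dimension at most two. Hence the fixed points in $Z$ are Gallai colorings.

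A coloring $\ve$ as in~\eqref{eq:comb} lies in $Z$: take $w_0=0$ and $w_i=s^ib_{c_i}$, and let $s\to\infty$. We claim that $Z$ is smooth at $\ve$. A tangent vector has components $\xi_{hi}\in V/\CC b_{c_i}$. For $h<h'<i$, linearizing the condition on the triangle $\{h,h',i\}$ gives
\[
\xi_{hi}-\xi_{h'i}\in\CC b_{c_{h'}}\quad\text{in }V/\CC b_{c_i}.
\]
Taking $h'=i-1$, we see that all the $\xi_{hi}$ agree modulo $b_{c_{i-1}}$. Taking also $h'=i-2$ when $i\ge3$, we see that $\xi_{0i}=\dots=\xi_{i-2,i}$. So the components with second index $i$ depend on at most $k-1$ parameters if $i=1$, and on at most $k$ if $i\ge2$. The tangent space thus has dimension at most $rk-1$, which proves the claim.

Specialize $t_c=c$ in $[Z]$. This gives a polynomial $g$ in the $x_e$, of degree at most $(k-1)|E|-(rk-1)$, which vanishes at all non-Gallai colorings and at none of the colorings~\eqref{eq:comb}. Define
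\[
\lambda(f):=\sum_{\ve\in C^E}\frac{f(\ve)g(\ve)}{\prod_{e\in E}\chi'(\ve(e))}.
\]
By Lagrange interpolation, $\sum_{c\in C}c^i/\chi'(c)=0$ for $0\le i<k-1$. Hence $\lambda(f)=0$ whenever $\deg(fg)<(k-1)|E|$, and $\lambda$ has order $rk-1$.
\end{proof}

Put $\sigma(T):=\sum_{m=2}^n|L_m(T)\cap[m-1]|$.

\begin{lemma}\label{lem:measure}
For every tree $T$ there is a measure $\lambda_T$ on the Gallai colorings of $K_n$, of order $(n-1)(k-1)+\asc(T)$, with the following properties. Its weight is nonzero at every $(T,c)$. If its weight is nonzero at $(T',c')$ with $T'\ne T$, then $\sigma(T')<\sigma(T)$.
\end{lemma}

\begin{proof}
Join each ascent to its parent. This partitions the internal nodes into $n-1-\asc(T)$ chains. Consider a chain $v_{m_1}\subset\dots\subset v_{m_r}$, so that $m_1<\dots<m_r$. Its \emph{branches} are $A_0:=L_{m_1}$ and the second children $A_i$ of the nodes $v_{m_i}$. They satisfy $\min A_0<m_1$ and $\min A_i=m_i$ for $i\ge1$. Each branch is a leaf or the top node of another chain.

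A choice, for each chain, of a Gallai coloring of the complete graph on its branches determines a Gallai coloring of $K_n$ by iterated substitution. Let $\lambda_T$ be the corresponding product of the measures from Lemma~\ref{lem:comb}. It has order
\[
\sum_{\text{chains}}(rk-1)=(n-1)k-(n-1-\asc(T)).
\]
The coloring $(T,c)$ is a substitution of colorings of the form~\eqref{eq:comb}, so it has nonzero weight.

Suppose that $(T',c')$ has nonzero weight. It uses $n-1$ colors, so all its pieces are maximal colorings. Hence $T'$ is obtained from $T$ by replacing each chain with some binary tree on the same branches.

For $m=m_i$, the set $L_m(T')$ is then a union of branches other than $A_i$. The branches $A_j$ with $j>i$ contain no number smaller than $m$. Therefore
\[
L_m(T')\cap[m-1]\subseteq(A_0\cup\dots\cup A_{i-1})\cap[m-1]=L_m(T)\cap[m-1].
\]
If equality holds for all $m$, then $T'=T$.
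\end{proof}

\subsection{Proof of Theorem~\ref{intro:gallai}}

\begin{theorem}\label{thm:ideal}
We have $\Hilb(\II_{n,k})=R_n[k]_{n-1}$.
\end{theorem}

\begin{proof}
Let $N_d$ be the number of pairs $(T,\alpha)$, $\alpha\in\mathcal A$, with $\binom{n-1}2+\asc(T)+|\alpha|\le d$. By Corollary~\ref{cor:polybasis}, $\dim(\II_{n,k})_{\le d}\ge N_d$.

For the opposite inequality, put $\bar\alpha_m:=k-m+1-\alpha_m$ and $\lambda_{T,\alpha}(f):=\lambda_T(fy^{\bar\alpha})$. Since $|\alpha|+|\bar\alpha|=(n-1)(k-1)-\binom{n-1}2$, this measure has order $\binom{n-1}2+\asc(T)+|\alpha|$.

Order the trees by $\sigma$. By Lemmas~\ref{lem:measure} and~\ref{lem:inj}, the matrix of weights of the $\lambda_{T,\alpha}$ at maximal colorings is block triangular, with invertible diagonal blocks. So these measures restrict to a basis of the dual space of $\II_{n,k}$. All but $N_d$ of them annihilate $(\II_{n,k})_{\le d}$. Hence $\dim(\II_{n,k})_{\le d}\le N_d$, and Lemma~\ref{lem:euler} completes the proof.
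\end{proof}

\begin{corollary}\label{cor:leading}
Fix $n>1$. The degree of $\Hilb(\GG_{n,k})-R_n[k]_{n-1}$ is at most $(n-2)k+O(1)$. If $\Hilb(\GG_{n,k})=\sum_{j=1}^{n-1}Q_{n,j}[k]_j$ for all large $k$, with polynomials $Q_{n,j}$ independent of $k$, then $Q_{n,n-1}=R_n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ideal}, the difference is the Hilbert series of the algebra of functions on non-maximal Gallai colorings.

For a partition $\Pi$ of the edges into at most $n-2$ blocks, let $g_\Pi$ be the product of the differences $x_e-x_{e'}$ over all pairs of edges in different blocks. It is nonzero at a coloring exactly when the partition into color classes refines $\Pi$. Choose one variable from each block, and multiply $g_\Pi$ by the monomials in these variables with exponents less than $k$. The products span the functions on the colorings whose partition is $\Pi$. By triangularity with respect to refinement, the products for all $\Pi$ span the functions on non-maximal colorings. Their degrees are at most $(n-2)k+O(1)$.

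Since $\deg[k]_j=jk-\binom{j+1}2$, an expansion as in the statement implies that $(Q_{n,n-1}-R_n)[k]_{n-1}$ has degree at most $(n-2)k+O(1)$. Letting $k\to\infty$ gives $Q_{n,n-1}=R_n$.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\subsection{The full Gallai expansion}

Conjecture~\ref{conj}(b) remains open. The method of Section~\ref{sec:trans} relies on the blocks of a substitution being intervals, so that a monomial remembers the substitution from which it came. This fails for Gallai colorings already when $n=3$: the initial monomial of the Gallai relation has the form $x^2y$, and two of the three ways of substituting an edge into an edge produce the same monomials.

We propose the following analogue of Theorem~\ref{intro:gf}. Let
\[
\Phi_k(z):=\log\Bigl(1+\sum_{n\ge1}\Hilb(\GG_{n,k})\frac{z^n}{n!}\Bigr).
\]

\begin{conjecture}
There is a series $\Gamma(w)$, depending on $q$ but not on $k$, such that
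\[
\Phi_k\inv(w)=w-q\qi{k-1}\sum_{m\ge2}q^{(m-2)k}\frac{w^m}{m!}-\frac{\qi{k}\qi{k-1}}{1+q}\,\Gamma(w).
\]
\end{conjecture}

The case $k=2$ determines $\Gamma$, since $\Hilb(\GG_{n,2})=(1+q)^{\binom n2}$. We have checked the formula by hand for $n\le4$.

\subsection{Other root systems}

Decompositions of the positive roots into inversion sets are described, and the maximal ones are counted, in~\cite{DDMRWW} for types $A$, $B$ and $C$, and in~\cite{DGOPW} for all Weyl groups. The corresponding transitive algebras are defined in~\cite[Section~5.3]{ABGLMR}. Our proof of Lemma~\ref{lem:two} uses a special property of the order~\eqref{eq:order}, namely that all the edges smaller than $e_0$ can be given the same color.

\begin{problem}
Let $W$ be a finite Coxeter group. Is the Hilbert series of the transitive $k$-algebra of its positive roots a $\ZZ_{\ge0}[q]$-linear combination of the $[k]_j$, with coefficients independent of $k$?
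\end{problem}

\end{document}
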